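\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\title{An asymptotic Hodge theorem for real classes of type $(p,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold. Call Ahlfors current a weak limit of normalized currents of integration over immersed complex submanifolds with boundary, the normalized volume of the boundary tending to zero.

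We prove that every smooth closed $(p,p)$-form lying in the interior of the strongly positive cone is an Ahlfors current. Consequently, a real cohomology class is of type $(p,p)$ if and only if it is the difference of the classes of two Ahlfors currents.
\end{abstract}

On a projective manifold, a real $(1,1)$-class is K\"ahler as soon as it has positive degree on every subvariety. Eyssidieux \cite{E} asked whether this holds, and proved it for the classes spanned by the N\'eron--Severi group and the cohomology of the fundamental group. The general statement is due to Demailly and P\u aun \cite{DP}. On an arbitrary compact K\"ahler manifold there are too few subvarieties. The known criteria \cite{HL,DP} test positivity against currents which have no apparent relation with complex submanifolds.

The same shortage appears in every degree. The Hodge conjecture is false for K\"ahler manifolds \cite{Z,V}. Even on a projective manifold, analytic cycles usually span a small part of $H^{p,p}(X,\R)$. This suggests a question. Is every real class of type $(p,p)$ carried by complex submanifolds, once a negligible boundary is allowed?

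Demailly \cite{D1} proved that on a projective manifold a closed positive $(1,1)$-current with class in $NS(X)\otimes\R$ is a limit of effective real divisors. He proposed an analogue in higher codimension, which would have implied the Hodge conjecture. Babaee and Huh \cite{BH} disproved it. Mu\~noz and P\'erez-Marco \cite{MP} proposed to represent real $(p,p)$-classes by immersed measured laminations with complex leaves.

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n=p+q$, with $p,q\ge1$. A \emph{bordered $q$-fold} in $X$ is a pair $(Y,g)$. Here $Y$ is a relatively compact open set with smooth boundary in a complex manifold of dimension $q$, and $g$ is a holomorphic immersion of a neighbourhood of $\overline Y$ into $X$. Volumes are computed with the induced metric. We say that $T$ is an \emph{Ahlfors current} of dimension $q$ if there are bordered $q$-folds $(Y_j,g_j)$ and numbers $t_j>0$ such that
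$$t_j\,g_{j*}[Y_j]\longrightarrow T,\qquad t_j\vol(\partial Y_j)\longrightarrow0.$$
The classical notion uses discs. We allow any topology and several components. An Ahlfors current is closed, strongly positive and of bidegree $(p,p)$. A smooth $(p,p)$-form will be called \emph{strictly positive} if at each point it lies in the interior of the strongly positive cone.

\begin{theo}\label{main}
Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $1\le p\le n-1$.

Every smooth closed strictly positive $(p,p)$-form on $X$ is an Ahlfors current.

A class in $H^{2p}(X,\R)$ is of type $(p,p)$ if and only if it is the difference of the classes of two Ahlfors currents.
\end{theo}

For example, a very general hypersurface of degree at least $3$ in $\mathbb P^5$ is simply connected. Its algebraic surfaces and the products of its $(1,1)$-classes span only a line in $H^{2,2}(X,\R)$, which has dimension at least $21$. By Theorem \ref{main}, the classes of Ahlfors currents span the whole space. In Section \ref{cons} we also deduce that every closed positive $(1,1)$-current is an Ahlfors current. Moreover the Nakai--Moishezon criterion holds on all compact K\"ahler manifolds once subvarieties are replaced by Ahlfors currents.

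The boundary cannot be dispensed with, by \cite{Z}, and we make no claim about the Hodge conjecture itself. The proof gives no bound on the curvature of the $Y_j$, so it does not produce laminations either.

The proof has three steps. Locally, a closed strictly positive form is a sum of products of K\"ahler forms, hence a limit of complete intersections. In Section 1 we choose these local expressions so that any two are related by multilinearity. Along a real hypersurface, complete intersections on the two sides can then be made to degenerate to the same union of components. In Section 3 we match these components one by one. This gives an abstract complex manifold with small boundary, mapped to $X$ holomorphically up to an exponentially small error. Section 2 removes the error by solving a $\db$-equation, after a further deletion of negligible boundary has made the manifold Stein. No compatibility is ever needed in real codimension two, which is why no rationality condition appears.

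The duality in Lemma \ref{dual} follows Sullivan \cite{Su}. Sums of approximately holomorphic peak sections come from Donaldson \cite{Do}, and the use of expected zero currents from Shiffman and Zelditch \cite{SZ}. The matching of components imitates the passage from a weighted train track to a multicurve.

\section{Presentations of positive forms}

We write $dd^c=\frac i\pi\partial\db$. For a real $(p,p)$-form $\Theta$, define $\tr\Theta$ by $\Theta\wedge\omega^q/q!=(\tr\Theta)\,\omega^n/n!$.

\subsection{Admissible forms}

A smooth real $2q$-form $\gamma$ on $X$ is \emph{admissible} if $\int_Yg^*\gamma\le\vol(\partial Y)$ for every bordered $q$-fold. Let $g:M\to X$ be a holomorphic immersion of a $q$-dimensional manifold and let $\chi\in C_c^\infty(M,[0,1])$. Sard's theorem and the coarea formula, applied to the sets $\{\chi>t\}$, give for admissible $\gamma$
\begin{equation}\label{coarea}
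\int_M\chi\,g^*\gamma\le\int_M|d\chi|.
\end{equation}

\begin{lem}\label{dual}
A real current $T$ of dimension $2q$ is an Ahlfors current if and only if $\langle T,\gamma\rangle\le0$ for every admissible $\gamma$. In particular, Ahlfors currents form a weakly closed convex cone.
\end{lem}

\begin{proof}
Consider the pairs $(t\,g_*[Y],s)$ with $t>0$ and $s\ge t\vol(\partial Y)$. Taking disjoint unions shows that the weak closure of this set is a convex cone. Positive currents of bounded mass form a metrizable set, so $T$ is an Ahlfors current exactly when $(T,0)$ lies in this cone. If it does not, the Hahn--Banach theorem gives $\gamma$ and $b\ge0$ such that $\langle T,\gamma\rangle>0$ and $\int_Yg^*\gamma\le b\vol(\partial Y)$ for all $(Y,g)$. Then $\gamma/(b+1)$ is admissible. The converse is clear.
\end{proof}

\subsection{Tensor products of closed forms}

Let $E$ be the bundle of real $(1,1)$-forms. The exterior product defines a surjective map $\wedge:E^{\otimes p}\to\Lambda^{p,p}_\R T^*X$, invariant under permutation of the factors.

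\begin{lem}\label{tensor}
Let $\Psi$ be a smooth symmetric section of $E^{\otimes p}$ such that $\wedge\Psi$ is closed. Then $\Psi$ is locally a finite sum of tensors $\xi_1\otimes\dots\otimes\xi_p$, where the $\xi_j$ are smooth closed real $(1,1)$-forms.
\end{lem}

\begin{proof}
We work in a coordinate ball. We may use complex forms and take real parts at the end. By the local $dd^c$-lemma, $\wedge\Psi=\sum_a dd^c\varphi_a\wedge\xi_{a2}\wedge\dots\wedge\xi_{ap}$ with constant $(1,1)$-forms $\xi_{aj}$. Subtracting the symmetrization of $\sum_a dd^c\varphi_a\otimes\xi_{a2}\otimes\dots\otimes\xi_{ap}$, we may assume that $\wedge\Psi=0$.

Write $E^{\otimes p}\otimes\C=V^{\otimes p}\otimes\overline V^{\otimes p}$ with $V=(\C^n)^*$, and let $\mathrm{Alt}$ be the antisymmetrizing projector. The symmetry of $\Psi$ gives
$$(\mathrm{Alt}\otimes1)\Psi=(1\otimes\mathrm{Alt})\Psi=(\mathrm{Alt}\otimes\mathrm{Alt})\Psi=0.$$
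Hence $\Psi$ is a finite sum of terms $\varphi\,\tau\otimes\overline{\tau'}$, where $\varphi$ is a smooth function and each of $\tau,\tau'$ is a constant pure tensor with two equal factors.

Suppose for instance that $\tau=l\otimes l\otimes l_3\otimes\dots\otimes l_p$. The polynomial
$$h(x_1,\dots,x_p)=-\tfrac12\,l(x_1-x_2)^2\prod_{j\ge3}l_j(x_j-x_1)$$
on $(\C^n)^p$ vanishes to order $p$ on the small diagonal, and $\partial_{x_1}\cdots\partial_{x_p}h=\tau$. Choose $h'$ for $\tau'$ in the same way. The function $\varphi(x_1)h\overline{h'}$ is a finite sum of products $\varphi_1(x_1)\cdots\varphi_p(x_p)$. Apply $\partial\db$ in each variable and restrict to the diagonal. On one hand we get the sum of the tensors $\partial\db\varphi_1\otimes\dots\otimes\partial\db\varphi_p$. On the other hand we get $\varphi\,\tau\otimes\overline{\tau'}$, because any term in which $\varphi$ is differentiated vanishes on the diagonal.
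\end{proof}

A \emph{presentation} on an open set is a finite nonempty list $A=\sum_\nu w_\nu(\xi_{\nu1},\dots,\xi_{\nu p})$. The weights $w_\nu$ are positive constants, the $\xi_{\nu j}$ are K\"ahler forms, and repetitions are allowed. We put
$${\otimes}A=\sum_\nu w_\nu\,\xi_{\nu1}\otimes\dots\otimes\xi_{\nu p},\qquad {\wedge}A=\sum_\nu w_\nu\,\xi_{\nu1}\wedge\dots\wedge\xi_{\nu p}.$$
A presentation at a point $x$ is defined likewise, with positive definite $\xi_{\nu j}\in E_x$.

\begin{prop}\label{local}
Let $\Theta$ be a smooth closed strictly positive $(p,p)$-form on $X$. There is a smooth section $\Psi$ of $E^{\otimes p}$ with $\wedge\Psi=\Theta$ such that, near each point, $\Psi={\otimes}A$ for some presentation $A$.
\end{prop}

\begin{proof}
Let $\Pi_x\subset E_x^{\otimes p}$ be the convex cone of the tensors of presentations at $x$. It spans $E_x^{\otimes p}$. If $A,B$ are presentations at $x$, then ${\otimes}A-t\,{\otimes}B\in\Pi_x$ for small $t>0$, as one sees by expanding $\xi_j=(\xi_j-s\xi'_j)+s\xi'_j$ for small $s$. So $\Pi_x$ is open.

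For small $t>0$, the form $\Theta(x)-t\omega(x)^p$ is a sum of products of semipositive $(1,1)$-forms. Hence $\Theta(x)$ has a symmetric lift in $\Pi_x$. Such a lift extends to nearby points. A partition of unity then gives a global symmetric lift $\Psi$ with $\Psi(x)\in\Pi_x$ for all $x$.

Fix $x_0$ and a chart, and extend $\Psi(x_0)$ and $\omega(x_0)$ to constant sections $\Psi_0$ and $\omega_0$. Apply Lemma \ref{tensor}, and write each closed form as a constant form plus a closed form vanishing at $x_0$. We find that $\Psi-\Psi_0$ is a sum of $N$ tensors $\xi_1\otimes\dots\otimes\xi_p$ of closed forms, each with a factor vanishing at $x_0$. Choose $r>0$ with $\Psi_0-Nr^p\omega_0^{\otimes p}\in\Pi_{x_0}$. Moving scalars into the vanishing factor, we can arrange that $-r\omega_0<\xi_j<r\omega_0$ near $x_0$ for all factors. The identity
$$\xi_1\otimes\dots\otimes\xi_p+r^p\omega_0^{\otimes p}=2^{1-p}\sum_{\substack{\epsilon_j=\pm1\\ \epsilon_1\cdots\epsilon_p=1}}(r\omega_0+\epsilon_1\xi_1)\otimes\dots\otimes(r\omega_0+\epsilon_p\xi_p)$$
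now gives the presentation.
\end{proof}

\subsection{Comparison of two presentations}

\begin{defi}
Let $A,A'$ be presentations at a point $x$. A \emph{common splitting} consists of positive definite forms $e_1,\dots,e_r\in E_x$ and, for each form $\xi_{\nu j}$ of $A$ or $A'$, of integers $m_{\nu ji}\ge0$ such that $\xi_{\nu j}-\sum_im_{\nu ji}e_i$ is positive definite.

For $I=(i_1,\dots,i_p)$ put $e_I=e_{i_1}\wedge\dots\wedge e_{i_p}$ and $c_I=\sum_\nu w_\nu\prod_jm_{\nu ji_j}$, the sum being over the terms of $A$. Define $c'_I$ in the same way from $A'$. The \emph{cost} of the splitting is
$$\tr({\wedge}A)+\tr({\wedge}A')-2\sum_I\min(c_I,c'_I)\tr e_I\ \ge\ 0.$$
We denote by $\delta(A,A')$ the infimum of the costs.
\end{defi}

A common splitting extends to nearby points by keeping the $e_i$ constant in a chart. So for presentations on an open set, $\delta(A,A')$ is an upper semicontinuous function of the point. Also $\delta(A,A)=0$.

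\begin{lem}\label{chain}
Let $A,B$ be presentations at a point with ${\otimes}A={\otimes}B$. There are presentations $A=A_0,A_1,\dots,A_N=B$ with $\delta(A_i,A_{i+1})=0$ for all $i$.
\end{lem}

\begin{proof}
Let $\sim$ be the equivalence relation generated by three moves on a term of a presentation:
\begin{itemize}
\item replace $w(\dots,\xi+\xi',\dots)$ by $w(\dots,\xi,\dots)+w(\dots,\xi',\dots)$;
\item replace $w(\dots,t\xi,\dots)$ by $tw(\dots,\xi,\dots)$, where $t>0$;
\item replace a term of weight $w+w'$ by two copies of weights $w$ and $w'$.
\end{itemize}
Each move has $\delta=0$. Indeed, take for the $e_i$ the forms $\xi/N$, where $\xi$ runs over the forms present after the move. Use $N-1$ copies of $\xi/N$ in $\xi$ and in $\xi+\xi'$, and $\lceil tN\rceil-1$ copies in $t\xi$. The cost tends to $0$ as $N\to\infty$. It therefore suffices to prove $A\sim B$.

The classes form a commutative semigroup under concatenation, and its Grothendieck group is a real vector space. The map sending $(\xi_1,\dots,\xi_p)$ to its class in this space is additive and positively homogeneous in each variable, so it extends multilinearly to $E_x^p$. Thus two presentations with the same tensor become equivalent after adding a suitable third one.

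Fix a presentation $R_0$. The expansion used for Proposition \ref{local} shows that $A\sim A'+tR_0$ and $B\sim B'+tR_0$ for some $A',B'$ and some small $t>0$. Since ${\otimes}A'={\otimes}B'$, there is $R$ with $A'+R\sim B'+R$. Divide this relation by $N$ and use it $N$ times to get $A'+R/N\sim B'+R/N$. For large $N$ we have $tR_0\sim R/N+R_1$ for some $R_1$. Hence $A\sim B$.
\end{proof}

\section{Stein open sets with small boundary}

\subsection{Construction}

Let $M$ be a complex manifold of dimension $d$, and let $L$ be a positive Hermitian holomorphic line bundle on $M$. We measure lengths with its curvature form $\omega_L$. A compact set $K\subset M$ is \emph{$\Lambda$-regular} if each $a\in K$ is the centre of a coordinate ball $\{|z|<1/\Lambda\}$ with the following property. On this ball $L$ has a holomorphic frame of norm $e^{-|z|^2-\psi}$, where
$$\psi(0)=0,\qquad d\psi(0)=0,\qquad|\nabla^j\psi|\le\Lambda^{j-2}/10\quad(j=2,3,4).$$
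This property persists when $\Lambda$ increases. Every compact set has it for large $\Lambda$.

\begin{lem}\label{stein}
There is $C=C(d)$ with the following property. If $K$ is $\Lambda$-regular and $\Lambda\ge C$, there are a Stein open set $U\subset M$ and $\chi\in C_c^\infty(U,[0,1])$ such that:
\begin{enumerate}
\item[(a)] $\int_K(1-\chi+|d\chi|)\le\vol(K)/\Lambda$;
\item[(b)] $U$ contains the ball of radius $\Lambda^{-C}$ about each point of $K\cap\supp\chi$;
\item[(c)] each $\db$-closed $(0,1)$-form $v\in L^2(U)$ equals $\db u$ for some $u$ with $\|u\|_{L^2(U)}\le\Lambda^C\|v\|_{L^2(U)}$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants depend only on $d$. Put $m=\Lambda^3$, and take a maximal $m^{-1/2}$-separated subset of $K$. For $a$ in this subset, let $g_a$ be the section of $L^m$ obtained by multiplying the $m$-th power of the frame at $a$ by $\theta(\Lambda|z|)$. Here $\theta$ is a fixed cutoff, equal to $1$ near $0$ and vanishing beyond $1/20$. Set $S=\sum_a\zeta_ag_a$, with the $\zeta_a$ independent and uniform in the unit disc.

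At most $O(\Lambda^d)$ terms are nonzero at any point. Moreover $|g_a|\le e^{-c\Lambda}$ wherever the cutoff is not locally constant. Therefore, for every choice of the $\zeta_a$,
$$|S|+|\nabla S|\le\Lambda^{C_1},\qquad|\db S|+|\nabla\db S|\le\Lambda^{C_1}e^{-c\Lambda}.$$
Put $\tau=\Lambda^{-C_1-2}$ and $U=\{|S|>\tau\}$. On $U$, the form $-dd^c\log|S|$ differs from $m\omega_L$ by
$$O\big(|\nabla\db S|/|S|+|\nabla S|\,|\db S|/|S|^2\big).$$
So it is at least $(m-1)\omega_L$ when $\Lambda$ is large. Since $S$ has compact support, $1/\log(|S|/\tau)$ is a strictly plurisubharmonic exhaustion of $U$. Hence $U$ is Stein, by Grauert's theorem.

The Ricci curvature of $\omega_L$ is $O(\Lambda^2)$ on $U$, which is small compared with $m$. H\"ormander's estimate \cite[VIII.6]{D3} with weight $|S|^2$ therefore solves $\db u=v$ with $\int_U|u|^2|S|^2\le\int_U|v|^2|S|^2$. This gives (c).

Let $\chi$ be a fixed function of $|S|/\tau$, equal to $0$ for $|S|\le2\tau$ and to $1$ for $|S|\ge3\tau$. Then (b) follows from the bound on $\nabla S$. At each $x\in K$ some $|g_a(x)|$ is bounded below, so $|S(x)|\le3\tau$ has probability $O(\tau^2)$. The expectation of $1-\chi+|d\chi|$ at $x$ is thus $O(\tau\Lambda^{C_1})=O(\Lambda^{-2})$. Some choice of the $\zeta_a$ satisfies (a).
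\end{proof}

In a smooth triangulation of $X$, we call the closed simplices of dimension $2n$ \emph{cells}, and those of dimension $2n-1$ \emph{walls}.

\begin{coro}\label{steinX}
For every $\eta>0$ there are a Stein open set $U\subset X$ and $\chi_X\in C_c^\infty(U,[0,1])$ with $\int_X(1-\chi_X+|d\chi_X|)\le\eta$.
\end{coro}

\begin{proof}
Take a fine triangulation, with skeleton $\Sigma$ of real codimension two. Enlarge each open cell by the open stars, in the barycentric subdivision, of the barycentres of its walls. This covers $X\setminus\Sigma$ by open sets with no triple intersections. Choose potentials of $\omega$ on fixed larger balls. On each double intersection they differ by the real part of a holomorphic function. There is no cocycle condition to check, so we obtain a Hermitian holomorphic line bundle on $X\setminus\Sigma$ with curvature $\omega$.

Choose $\chi_0\in C_c^\infty(X\setminus\Sigma,[0,1])$ with $\int_X(1-\chi_0+|d\chi_0|)\le\eta/2$. Apply Lemma \ref{stein} to $K=\supp\chi_0$ with $\Lambda$ large, and put $\chi_X=\chi_0\chi$.
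\end{proof}

\subsection{Correction of almost holomorphic immersions}

Let $U\subset X$ be a Stein open set and let $U'\Subset U$ be open. Fix a closed embedding $\iota:U\to\C^N$, and a holomorphic retraction $\rho$ of a neighbourhood of $\iota(U)$ onto $\iota(U)\simeq U$. The retraction exists by the Docquier--Grauert theorem; see \cite{F}.

\begin{prop}\label{correct}
There is a constant $C$, depending only on these data, with the following property. Let $M$ be a complex manifold of dimension $q$, let $f:M\to U'$ be a smooth immersion, and let $\chi\in C_c^\infty(M,[0,1])$. Give $M$ the induced Riemannian metric. Let $\Lambda\ge C$, and assume that $\vol(M)\le\Lambda$. Assume also that each point of $\supp\chi$ is the centre of a holomorphic coordinate ball of radius $1/\Lambda$ in which:
\begin{itemize}
\item $df(0)$ changes lengths by a factor between $1/2$ and $2$;
\item the derivatives of $\iota\circ f$ of order at most $4$ are bounded by $\Lambda$;
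\item $\db(\iota\circ f)$ and its first derivatives are bounded by $\Lambda^{-C}$.
\end{itemize}
Then, for every admissible $\gamma$,
$$\int_M\chi\,f^*\gamma\le2\int_M|d\chi|+C\,(1+\|\gamma\|_{C^1}).$$
\end{prop}

\begin{proof}
Put $\Phi=\iota\circ f$. Shrink the radii of the charts to a fixed negative power of $\Lambda$, and replace $M$ by the union of the charts. Then $dd^c|\Phi|^2$ is positive and uniformly comparable with the induced metric. Give the trivial line bundle the norm $e^{-|\Phi|^2}$. At the centre of each chart, remove the pluriharmonic part of the $2$-jet of $|\Phi|^2$ and make a linear change of coordinates. This shows that $\supp\chi$ is $\Lambda^{C_1}$-regular, with $C_1\ge2$ depending only on the data.

Lemma \ref{stein} gives a Stein open set $U_1\subset M$ and a function $\chi_1$ with $\int_{\supp\chi}(1-\chi_1+|d\chi_1|)\le1$. Solve $\db u=\db\Phi$ on $U_1$ by part (c). In each chart the Laplacian of $u$ is a sum of derivatives of $\db\Phi$. Part (b) and the interior gradient estimate for the Laplacian give
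$$|u|+|du|\le\Lambda^{C_2-C}\quad\text{on }\supp(\chi\chi_1),$$
with $C_2$ independent of $C$. Take $C\ge C_2+2$. Then $g=\rho\circ(\Phi-u)$ is a holomorphic immersion near $\supp(\chi\chi_1)$. On this support it is within $1/\Lambda$ of $f$ in $C^1$. Apply \eqref{coarea} to $g$ and $\chi\chi_1$, and use $\vol(M)\le\Lambda$.
\end{proof}

\section{Gluing random complete intersections}

This section proves the following estimate.

\begin{prop}\label{glue}
Fix a smooth triangulation of $X$, and a presentation $A_Q$ on a neighbourhood of each cell $Q$. For a wall $F=Q\cap Q'$ put $\delta_F=\sup_F\delta(A_Q,A_{Q'})$. Then, for every admissible $\gamma$,
$$\sum_Q\int_Q({\wedge}A_Q)\wedge\gamma\le2\sum_F\delta_F\area(F).$$
\end{prop}

We choose in turn a small $\eta>0$, some geometric data, a small $\eps>0$, and an integer $k\to\infty$. Constants $C,c,c_1>0$ may depend on $\eta$ and on the geometric data, but not on $\eps$, on $k$, or on the random choices. The constants in $O(\eta)$ do not depend on these choices.

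\subsection{Geometric data}

In a chart, the Levi polynomial of a real function $\varphi$ at $a$ is
$$\ell_{\varphi,a}(x)=\varphi(a)+2\sum\varphi_{z_i}(a)(x_i-a_i)+\sum\varphi_{z_iz_j}(a)(x_i-a_i)(x_j-a_j).$$
Subdividing the triangulation does not increase the right side of the proposition. By Taylor's formula in a fixed finite atlas, we may therefore assume the following. Each cell $Q$ has a compact neighbourhood $N_Q$ near which every form $\xi_{\nu j}$ of $A_Q$ has a potential $\varphi=\varphi_{\nu j}$. Each wall $Q\cap Q'$ has a chart containing $N_Q\cup N_{Q'}$ in which
\begin{equation}\label{levi}
\varphi(x)-\re\ell_{\varphi,a}(x)\ge c\,|x-a|^2\qquad(a,x\in N_Q),
\end{equation}
and the same holds for $Q'$. This subdivision is made before $\eta$ is chosen.

Let $x_0$ be an interior point of a wall $F=Q\cap Q'$. Choose a common splitting of $A_Q$ and $A_{Q'}$ at $x_0$ of cost less than $\delta_F+\eta$. Extend the $e_i$ as $dd^c\psi_i$, with $\psi_i$ a Hermitian quadratic form in the chart of $F$. For $\varphi=\varphi_{\nu j}$, the function $\varphi^R=\varphi-\sum_im_{\nu ji}\psi_i$ is strictly plurisubharmonic near $x_0$. Every small enough closed ball $B$ centred at $x_0$ has these properties:
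\begin{itemize}
\item $B$ lies in the interiors of $Q\cup Q'$, of $N_Q$ and of $N_{Q'}$;
\item on $B$ the cost is less than $\delta_F+\eta$, and each $\varphi^R$ satisfies \eqref{levi} for $a,x\in B$;
\item if $\psi_{(1)},\dots,\psi_{(s)}$ lists each $\psi_i$ exactly $m_{\nu ji}$ times, and $a,a_1,\dots,a_s\in B$, then
\begin{equation}\label{product}
\varphi(x)-\re\Big(\ell_{\varphi^R,a}+\sum_b\ell_{\psi_{(b)},a_b}\Big)(x)\ge c\,|x-a|^2\qquad(x\in N_Q),
\end{equation}
and the same holds for $Q'$.
\end{itemize}
To check \eqref{product}, write its left side in two ways:
\begin{gather*}
(\varphi^R-\re\ell_{\varphi^R,a})(x)+\sum_b\psi_{(b)}(x-a_b),\\
(\varphi-\re\ell_{\varphi,a})(x)+\sum_b\big(\psi_{(b)}(x-a_b)-\psi_{(b)}(x-a)\big).
\end{gather*}
The first expression gives the bound for $|x-a|\le r_0$, with $r_0$ independent of the radius of $B$. The second gives it for $|x-a|\ge r_0$, once $B$ is small.

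By Vitali's covering theorem, finitely many disjoint balls $B_\sigma$ of this kind cover the walls up to area $\eta/2$. Take slightly smaller concentric closed balls $B'_\sigma$. Take functions $\vartheta_\sigma,\theta_\sigma,\theta'_\sigma$ with values in $[0,1]$, smooth and supported in the interior of $B'_\sigma$, such that
$$\theta_\sigma=1\text{ near }\supp\vartheta_\sigma,\qquad\theta'_\sigma=1\text{ near }\supp\theta_\sigma,\qquad\sum_F\int_F\Big(1-\sum_\sigma\vartheta_\sigma\Big)\le\eta.$$
A small change of the weights makes them rational. It preserves the bounds on the costs and changes the left side of the proposition by at most $\eta$. Repeating terms, we may then assume that all weights equal the same number $w$.

Take $U$ and $\chi_X$ from Corollary \ref{steinX}, and an open set $U'$ with $\supp\chi_X\subset U'\Subset U$. Finally take $\chi_Q\in C_c^\infty(Q^\circ,[0,1])$, far out in a sequence along which $\chi_Q\to1$ on $Q^\circ$ and $|d\chi_Q|\,d\!\vol$ tends weakly to the area measure of $\partial Q$. How far out is specified in Section \ref{est}; it does not depend on $\eps$ or $k$.

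\subsection{Random exponential sums}

For a function $\varphi$ and a compact set $K$, put
$$S(\varphi,K)=\sum_a\zeta_a\,e^{k\ell_{\varphi,a}},$$
where $a$ runs over a maximal $k^{-1/2}$-separated subset of $K$. The $\zeta_a$ are independent and uniform in the unit disc, and each sum introduced below has its own coefficients. We say that $s=S(\varphi,K)$ has potential $\varphi$, and write $\|s\|=|s|e^{-k\varphi}$ and $\|ds\|=|ds|e^{-k\varphi}$. Potentials add under products.

Fix an integer $m$ larger than all the $m_{\nu ji}$. For each ball $B_\sigma$ introduce the \emph{atoms}
$$s_{\sigma,j,i,l}=S(\psi_i,B_\sigma)\qquad(1\le j\le p,\quad l\in\mathbb Z/m).$$
A \emph{piece} over $Q$ is an index $\lambda=(Q,\nu,l_1,\dots,l_p)$, where $\nu$ is a term of $A_Q$ and $l_j\in\mathbb Z/m$. When $Q$ is given, $\sigma$ runs over the balls centred on its walls. For each $\lambda$, $\sigma$ and $j$ introduce a \emph{remainder} $R^\lambda_{\sigma,j}=S(\varphi^R_{\nu j},B_\sigma)$. Using the splitting attached to $\sigma$, put
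$$P^\lambda_{\sigma,j}=R^\lambda_{\sigma,j}\prod_i\ \prod_{l=l_j+1}^{l_j+m_{\nu ji}}s_{\sigma,j,i,l}.$$
This function has potential $\varphi_{\nu j}$. So does
$$F^\lambda_j=S\Big(\varphi_{\nu j},N_Q\setminus\bigcup_\sigma B_\sigma^\circ\Big)+\sum_\sigma P^\lambda_{\sigma,j}+e^{-k}S(\varphi_{\nu j},N_Q),$$
where the two outer sums are formed in any one of the charts of $Q$. Set
$$Z_\lambda=\{F^\lambda_1=\dots=F^\lambda_p=0\}\subset N_Q^\circ.$$
By \eqref{levi} and \eqref{product}, for large $k$ and all values of the coefficients,
\begin{equation}\label{size}
\|F^\lambda_j\|\le k^C\ \text{ on }N_Q,\qquad\|F^\lambda_j-P^\lambda_{\sigma,j}\|\le e^{-ck}\ \text{ near }B'_\sigma.
\end{equation}
We call the atoms and remainders attached to $\sigma$ its \emph{factors}. They have norm at most $k^C$ on $B_\sigma$. Cauchy's estimates on balls of radius $1/k$ give bounds of the same form for derivatives of any fixed order, on compact subsets of the interiors.

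A \emph{tuple} at $\sigma$ is a list $\mathbf s=(s_1,\dots,s_p)$, where $s_j$ is a factor with index $j$. Put $T_{\mathbf s}=\{s_1=\dots=s_p=0\}\subset B_\sigma^\circ$. We say that $\lambda$ \emph{uses} $\mathbf s$ if $s_j$ occurs in $P^\lambda_{\sigma,j}$ for every $j$.

A tuple of atoms with indices $I=(i_1,\dots,i_p)$ is used by exactly $c_I/w$ pieces over $Q$, and by $c'_I/w$ pieces over the cell $Q'$ on the other side. For each such tuple, choose $\min(c_I,c'_I)/w$ disjoint pairs $(\lambda,\lambda')$ among these pieces, one member on each side. We then say that $(\lambda,\mathbf s)$ and $(\lambda',\mathbf s)$ are \emph{matched}.

\begin{lem}\label{expect}
Almost surely, $Z_\lambda$ and $T_{\mathbf s}$ are smooth complete intersections. The currents $k^{-p}\,\Ex[Z_\lambda]$ tend to $\xi_{\nu1}\wedge\dots\wedge\xi_{\nu p}$. The currents $k^{-p}\,\Ex[T_{\mathbf s}]$ tend to the product of the $dd^c$ of the potentials of the $s_j$.
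\end{lem}

\begin{proof}
Each equation contains a nowhere vanishing exponential whose coefficient appears in none of the other equations. Sard's theorem gives the first assertion, and the same assertion for the first $j$ equations.

Let $x\in K$. One exponential in $S(\varphi,K)$ has norm bounded below at $x$, so the random variable $S(\varphi,K)(x)e^{-k\varphi(x)}$ has a bounded density. We claim that, for each $0<t<1$ and uniformly in $x\in N_Q$,
\begin{equation}\label{density}
F^\lambda_j(x)\,e^{-k\varphi_{\nu j}(x)}\ \text{ has a density bounded by }C_t\,e^{tk}.
\end{equation}
Outside the balls this follows from the first sum in $F^\lambda_j$. Let $x\in B_\sigma$, and let $b$ be the product of the norms at $x$ of the atoms in $P^\lambda_{\sigma,j}$. Condition on the atoms. Using either the remainder or the last sum in $F^\lambda_j$, we bound the density by
$$C\min(b^{-2},e^{2k})\le C\,b^{t-2}e^{tk}.$$
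The atoms are independent with bounded densities, so $\Ex\,b^{t-2}\le C_t$. This proves \eqref{density}.

By \eqref{size} and \eqref{density}, $k^{-1}\Ex\log|F^\lambda_j|$ tends to $\varphi_{\nu j}$ uniformly. Let $Z^j$ be the current of integration on $\{F^\lambda_1=\dots=F^\lambda_j=0\}$. The functions $F^\lambda_1,\dots,F^\lambda_p$ are independent, so the Lelong--Poincar\'e formula and Fubini's theorem give
$$\Ex Z^j=dd^c\big(\Ex\log|F^\lambda_j|\cdot\Ex Z^{j-1}\big).$$
Induction on $j$ gives the limit for $Z_\lambda$. The same argument applies to $T_{\mathbf s}$.
\end{proof}

Put $\kappa=w\,m^{-p}k^{-p}$. By Lemma \ref{expect} and the count of the matched pairs,
\begin{align}
\kappa\sum_{\lambda\text{ over }Q}\Ex[Z_\lambda]&\longrightarrow{\wedge}A_Q&&\text{on }N_Q^\circ,\label{total}\\
\kappa\sum_{\lambda\text{ over }Q}\ \sum_{\substack{\lambda\text{ uses }\mathbf s\\(\lambda,\mathbf s)\text{ unmatched}}}\Ex[T_{\mathbf s}]&\longrightarrow{\wedge}A_Q-\sum_I\min(c_I,c'_I)\,e_I&&\text{on }B_\sigma^\circ.\label{unmatched}
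\end{align}

\subsection{Negligible subsets}

For each $\sigma$, choose a uniformly distributed orthogonal projection $\pi_\sigma$ of $\C^n$ onto a $q$-plane, independent of everything else. For a tuple $\mathbf s$, let $J_{\mathbf s}$ be the Jacobian determinant of $(s_1,\dots,s_p)$ along $\ker\pi_\sigma$. Let $H_{\mathbf s}$ be the product of $J_{\mathbf s}$ and of all the factors attached to $\sigma$ which do not belong to $\mathbf s$. All the $H_{\mathbf s}$ have the same potential. Define
$$v_\lambda=\frac1k\log\|dF^\lambda_1\wedge\dots\wedge dF^\lambda_p\|,\qquad u_\sigma=\frac1{2k}\log\sum_{\mathbf s}\|H_{\mathbf s}\|^2,$$
using Euclidean norms in the charts. Each of these functions becomes plurisubharmonic after adding a fixed smooth function. Each is bounded above by $o(1)$ on compact sets.

\begin{lem}\label{bad}
For every $\eps>0$ and every compact $K\subset N_Q^\circ$, the sets $Z_\lambda\cap K\cap\{v_\lambda<-\eps\}$ and $Z_\lambda\cap B'_\sigma\cap\{u_\sigma<-\eps\}$ have expected volume $o(k^p)$.
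\end{lem}

\begin{proof}
By the coarea formula, the volume of the first set is at most
$$C\liminf_{r\to0}\ r^{-2p}\,e^{-2\eps k}\,\vol\{x\in N_Q:\ \|F^\lambda_j(x)\|<r\text{ for all }j\}.$$
By Fatou's lemma and \eqref{density}, its expectation is at most $C\,C_t^p\,e^{(pt-2\eps)k}$. This tends to $0$ if $t$ is small.

Now let $x\in Z_\lambda\cap B'_\sigma$. Let $s_j$ be a factor of $P_j=P^\lambda_{\sigma,j}$ of least norm at $x$. By \eqref{size}, there is $c_1>0$ such that, at $x$,
\begin{equation}\label{small}
\|s_j\|\le e^{-c_1k},\qquad\|dF^\lambda_j-(P_j/s_j)\,ds_j\|\le e^{-c_1k}.
\end{equation}
Fix $0<\eps'<c_1/2$. If $v_\lambda(x)\ge-\eps'$, it follows that
$$\|ds_1\wedge\dots\wedge ds_p\|\prod_j\|P_j/s_j\|\ge\tfrac12e^{-\eps'k}\quad\text{at }x.$$
Condition on all the coefficients which enter the equations of $Z_\lambda$. The projection $\pi_\sigma$ and the remaining factors are independent of these. Outside an event of probability $o(1)$, uniformly in $x$, these factors have norm at least $e^{-\eps'k}$ at $x$, and $|J_{\mathbf s}|\ge e^{-\eps'k}|ds_1\wedge\dots\wedge ds_p|$. Then $u_\sigma(x)\ge-C\eps'$. Choose $\eps'$ with $C\eps'<\eps$ and integrate over $Z_\lambda\cap B'_\sigma$, whose expected volume is $O(k^p)$. The first assertion, applied to $\eps'$, disposes of the other points.
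\end{proof}

\subsection{The glued manifold}

Fix values of the random variables for which Lemma \ref{expect} gives smoothness. Take $\eps$ small and $k$ large.

Let $x\in Z_\lambda\cap\supp\theta'_\sigma$ with $u_\sigma(x)>-4\eps$, and let $\mathbf s$ be as in \eqref{small}. For $\mathbf s'\ne\mathbf s$, the function $H_{\mathbf s'}$ is divisible by some $s_j$, so it has norm at most $k^Ce^{-c_1k}$ at $x$. Hence $H_{\mathbf s}$ dominates the sum defining $u_\sigma(x)$. Therefore
\begin{equation}\label{good}
J_{\mathbf s}\text{ and all factors outside }\mathbf s\text{ have norm at least }e^{-5\eps k}\text{ at }x.
\end{equation}
In particular $\mathbf s$ is unique. We call it the \emph{type} of $x$. Property \eqref{good} also holds at any point of $T_{\mathbf s}\cap\supp\theta'_\sigma$ where $u_\sigma>-4\eps$.

Near a point of either kind, and for any $\lambda$ which uses $\mathbf s$, the equations of $Z_\lambda$ read
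$$s_j=-\,(F^\lambda_j-P_j)\big/(P_j/s_j),\qquad1\le j\le p.$$
The right sides have norm at most $e^{-ck+C\eps k}$. Apply the implicit function theorem, decreasing $c_1$ if necessary. It gives a product of two balls about the point, with radii at least $e^{-C\eps k}$, on which $u_\sigma$ varies by less than $\eps/2$. In this product $T_{\mathbf s}$ and $Z_\lambda$ are graphs over the same ball for $\pi_\sigma$. The two graph functions have derivatives of order at most $4$ bounded by $e^{C\eps k}$. Their difference is at most $e^{-c_1k/2}$ in $C^4$.

For $x\in Z_\lambda$ of type $\mathbf s$, let $\mathrm{pr}(x)$ be the point of the graph $T_{\mathbf s}$ with the same image under $\pi_\sigma$. On the points of a given type, $\mathrm{pr}$ is injective and locally biholomorphic. Remove from $Z_\lambda$ the closed sets $\supp\theta_\sigma\cap\{u_\sigma\le-4\eps\}$. On what remains, define
$$f_\lambda(x)=x+\theta_\sigma(x)\,(\mathrm{pr}(x)-x)$$
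on $\supp\theta_\sigma$, and $f_\lambda(x)=x$ elsewhere. This is a smooth immersion, exponentially close to the inclusion. Put $M_\lambda=f_\lambda^{-1}(Q^\circ)$.

Fix an open neighbourhood $O_\sigma$ of $\supp\vartheta_\sigma$, with $\theta_\sigma=1$ near its closure. For each matched pair $(\lambda,\mathbf s)$, $(\lambda',\mathbf s)$, take a separate copy of
$$W=T_{\mathbf s}\cap O_\sigma\cap\{u_\sigma>-3\eps\}.$$
The map $f_\lambda=\mathrm{pr}$ identifies $W\cap Q^\circ$ biholomorphically with an open set of points of type $\mathbf s$ in $M_\lambda$. In the same way $W\cap Q'^\circ$ is identified with an open subset of $M_{\lambda'}$. Let $M$ be obtained from the disjoint union of all the $M_\lambda$ and all the $W$ by these identifications. The $f_\lambda$ and the inclusions of the $W$ define a map $f:M\to X$.

Distinct copies $W$ are disjoint in $M$, because a point has only one type and each $(\lambda,\mathbf s)$ is matched at most once. It follows that $M$ is Hausdorff. Indeed, two points with the same image under $f$ either both lie in $\bigsqcup M_\lambda$, or lie over a wall and in distinct copies $W$. So $M$ is a complex manifold of dimension $q$, and $f$ is a smooth immersion.

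Let $h:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Let $\mathbf 1_W$ be the indicator function of the union of the copies $W$. On $M_\lambda$, with all functions on $X$ evaluated at $f(x)$, put $\chi=\chi_X\chi'\chi''$, where
\begin{align*}
\chi'&=\chi_Q+(1-\chi_Q)\,\mathbf 1_W\sum_\sigma\vartheta_\sigma,\\
\chi''&=\sum_\sigma\theta'_\sigma\,h(u_\sigma/\eps)+\Big(1-\sum_\sigma\theta'_\sigma\Big)h(v_\lambda/\eps).
\end{align*}
Near the boundary of $W$ in $M_\lambda$, either $\vartheta_\sigma$ or $\chi''$ vanishes. On $W$ near the wall, the formula gives $\chi_X\vartheta_\sigma h(u_\sigma/\eps)$ from both sides. Hence $\chi$ extends to a smooth function on $M$. Its support is compact. Indeed, $\chi''$ vanishes near the sets removed from $Z_\lambda$, and near the walls $\chi$ is supported in the compact sets $W\cap\supp\vartheta_\sigma\cap\{u_\sigma\ge-2\eps\}$.

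At each point of $\supp\chi$, either the description by graphs given above applies, or $v_\lambda\ge-2\eps$ and $f$ is the inclusion on a neighbourhood of fixed size. In both cases we get a holomorphic chart of $M$ as in Proposition \ref{correct}, with $\Lambda=e^{C\eps k}$. In this chart $\db(\iota\circ f)$ is at most $e^{-c_1k/4}$ in $C^1$. Near each such point, the relevant $Z_\lambda$ or $T_{\mathbf s}$ is a single graph in an ambient ball of radius $e^{-C\eps k}$. A covering argument then shows that, after increasing $C$, the union of the charts has volume at most $\Lambda$.

Now fix $\eps$ so small that Proposition \ref{correct} applies to this union. For large $k$, almost surely,
\begin{equation}\label{key}
\int_M\chi\,f^*\gamma\le2\int_M|d\chi|+C.
\end{equation}

\subsection{End of the proof of Proposition \ref{glue}}\label{est}

Multiply \eqref{key} by $\kappa$ and take expectations. The limits in Lemma \ref{expect} are smooth forms, so the parts lying within $o(1)$ of the walls contribute $o(1)$ to integrals of bounded functions. The cutoffs on $X$ have second derivatives at most $e^{C\eps k}$ for large $k$. So replacing $f(x)$ by $x$ in them and in their gradients also causes errors $o(1)$.

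We have $1-\chi\le(1-\chi_X)+(1-\chi_Q)+(1-\chi'')$. Require that $\sum_Q\int_Q(1-\chi_Q)\le\eta$. Then \eqref{total} and Lemma \ref{bad} give
\begin{equation}\label{lhs}
\kappa\,\Ex\int_M\chi\,f^*\gamma=\sum_Q\int_Q({\wedge}A_Q)\wedge\gamma+O(\eta)+o(1).
\end{equation}

For the right side, use $|d\chi|\le|d\chi_X|+|d\chi''|+\chi''|d\chi'|$. The first term contributes $O(\eta)+o(1)$, by \eqref{total}.

The second term vanishes outside the sets of Lemma \ref{bad}. Let $u$ be $u_\sigma$ or $v_\lambda$, and put $\tilde u=\max(u+3\eps,0)$. This function is uniformly bounded, and $dd^c\tilde u^2\ge2\,d\tilde u\wedge d^c\tilde u-C\omega$. Integrate this over $Z_\lambda$ against $\omega^{q-1}$ times a fixed cutoff. We find that $\Ex\int_{Z_\lambda}|d\tilde u|^2=O(k^p)$ on compact sets. By the Cauchy--Schwarz inequality and Lemma \ref{bad}, the second term contributes $o(1)$. The same energy bound on $T_{\mathbf s}$ disposes of the part of $M$ over the walls.

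For the third term, wherever $\chi''\ne0$ on $M_\lambda$ we have
$$|d\chi'|\le(1-\chi_Q)\sum_\sigma|d\vartheta_\sigma|+|d\chi_Q|\Big(1-\sum_\sigma\vartheta_\sigma\Big)+|d\chi_Q|\,(1-\mathbf 1_W)\sum_\sigma\vartheta_\sigma.$$
A point at which the last summand is nonzero has a type $\mathbf s$ such that $(\lambda,\mathbf s)$ is unmatched. The map $f$ embeds the set of these points of type $\mathbf s$ in $T_{\mathbf s}$. So, as $k\to\infty$, we can bound the first two summands by \eqref{total} and the last by \eqref{unmatched}. The resulting bounds do not involve $\eps$.

Let the $\chi_Q$ run through their sequences, and sum over $Q$. The first bound tends to $0$, and the second tends to a limit which is $O(\eta)$. In the third, the two sides of each wall add up to the cost of the splitting, so its limit is at most $\sum_F(\delta_F+\eta)\area(F)$. We choose the $\chi_Q$ so that each bound is within $\eta$ of its limit. Then
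\begin{equation}\label{rhs}
\kappa\,\Ex\int_M|d\chi|\le\sum_F\delta_F\area(F)+O(\eta)+o(1).
\end{equation}
Insert \eqref{lhs} and \eqref{rhs} in \eqref{key}. Let $k\to\infty$, and then $\eta\to0$. This proves Proposition \ref{glue}.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Strictly positive forms}

Let $\Theta$ be smooth, closed and strictly positive, and let $\gamma$ be admissible. By Lemma \ref{dual}, we must show that $\int_X\Theta\wedge\gamma\le0$. By Proposition \ref{local}, there is a triangulation with presentations $A_Q$ near its cells, all with the same tensor $\Psi$. In particular ${\wedge}A_Q=\Theta$.

Fix $\eta>0$, and let $x$ be a point of a wall $F=Q\cap Q'$. Lemma \ref{chain} gives a chain $A_0,\dots,A_N$ from $A_Q(x)$ to $A_{Q'}(x)$. Extend its two ends by $A_Q$ and $A_{Q'}$, and its other members with constant coefficients in a chart. By upper semicontinuity, $\delta(A_i,A_{i+1})\le\eta/N$ on a neighbourhood of $x$. Subdivide $F$ into finitely many simplices $F'$, each contained in one such neighbourhood.

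Over each $F'$ erect, inside $Q$, a nested family of $N-1$ pyramids with base $F'$. Take them flat enough that:
\begin{itemize}
\item they stay in the chosen neighbourhood;
\item each has lateral area at most $2\area(F')$;
\item pyramids with different bases have disjoint interiors.
\end{itemize}
Assign $A_1,\dots,A_{N-1}$ to the successive layers, from the outermost to the innermost. Keep $A_Q$ on the rest of each cell $Q$. All these regions are polyhedra, so they are unions of cells of a linear subdivision of the triangulation.

Apply Proposition \ref{glue} to this subdivision. A wall inside a region has $\delta=0$. The $N$ interfaces over $F'$ contribute at most $N\cdot2\area(F')\cdot\eta/N$. If the pyramids are flat enough, the left side of the proposition is within $\eta$ of $\int_X\Theta\wedge\gamma$. Hence
$$\int_X\Theta\wedge\gamma\le\eta+4\eta\sum_F\area(F),$$
the sum being over the original walls. Letting $\eta\to0$ proves the first assertion.

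\subsection{Cohomology classes}

An Ahlfors current is closed and of bidegree $(p,p)$, so its class is of type $(p,p)$. Conversely, let $\beta$ be a smooth closed real $(p,p)$-form. The form $\omega^p$ is strictly positive, and so is $\beta+C\omega^p$ for large $C$. Thus $\beta=(\beta+C\omega^p)-C\omega^p$ is a difference of two Ahlfors currents. This completes the proof of Theorem \ref{main}.\qed

\subsection{Two consequences}\label{cons}

Let $\mu:X'\to X$ be a holomorphic map of compact K\"ahler manifolds. Then $\mu_*$ preserves Ahlfors currents. To see this, let $\gamma$ be admissible on $X$, and let $(Y,g)$ be a connected bordered $q$-fold in $X'$. Either $(\mu\circ g)^*\gamma=0$, or the critical set of $\mu\circ g$ is a proper analytic subset. In the second case this set can be cut out by functions $\chi$ with $\int|d\chi|$ arbitrarily small. So \eqref{coarea} shows that a fixed positive multiple of $\mu^*\gamma$ is admissible, and Lemma \ref{dual} applies. In particular, by resolution of singularities, the current of integration on a subvariety is an Ahlfors current.

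\begin{coro}
On a compact K\"ahler manifold of dimension at least $2$, the Ahlfors currents of bidegree $(1,1)$ are exactly the closed positive $(1,1)$-currents.
\end{coro}

\begin{proof}
Let $T$ be closed and positive. Apply Demailly's regularization theorem \cite{D2}, \cite[Theorem 3.2]{DP}, and add small multiples of $\omega$. This writes $T$ as a weak limit of currents $\mu_*(\beta+[D])$. Here $\mu:X'\to X$ is a K\"ahler modification, $\beta$ is smooth, closed and semipositive, and $D$ is an effective real divisor. The form $\beta$ is a limit of K\"ahler forms, so it is an Ahlfors current by Theorem \ref{main} and Lemma \ref{dual}. Hence so is $T$.
\end{proof}

\begin{coro}
Let $X$ be a compact K\"ahler manifold and let $\alpha\in H^{1,1}(X,\R)$. Then $\alpha$ is a K\"ahler class if and only if $\alpha^q\cdot T>0$ for every $q\ge1$ and every nonzero Ahlfors current $T$ of dimension $q$. It suffices to take $q=1$.
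\end{coro}

\begin{proof}
The condition is clearly necessary. Assume it for $q=1$. Ahlfors currents of mass one form a compact set, so for some $t>0$ the class $\alpha-t[\omega]$ is nonnegative on all Ahlfors currents of dimension one. These include $[V]\wedge\omega'^{\,d-1}$, for every subvariety $V$ of dimension $d\ge1$ and every K\"ahler form $\omega'$. Indeed, for $d\ge2$ the pull-back of $\omega'^{\,d-1}$ to a K\"ahler resolution of $V$ is a limit of closed strictly positive forms. By \cite[Corollary 0.4]{DP}, a class which is nonnegative on all these currents is nef. So $\alpha-t[\omega]$ is nef, and $\alpha$ is K\"ahler.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} F. Babaee, J. Huh, \emph{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. 166 (2017), 2749--2813.

\bibitem{D1} J.-P. Demailly, \emph{Courants positifs extr\'emaux et conjecture de Hodge}, Invent. Math. 69 (1982), 347--374.

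\bibitem{D2} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{D3} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DP} J.-P. Demailly, M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem{Do} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem{E} P. Eyssidieux, \emph{Un th\'eor\`eme de Nakai--Moishezon pour certaines classes de type $(1,1)$}, arXiv preprint, November 1998.

\bibitem{F} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd edition, Springer, 2017.

\bibitem{HL} R. Harvey, H. B. Lawson, \emph{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983), 169--198.

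\bibitem{MP} V. Mu\~noz, R. P\'erez-Marco, \emph{Hodge theory for Riemannian solenoids}, in Functional Equations in Mathematical Analysis, Springer, 2012.

\bibitem{SZ} B. Shiffman, S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. 200 (1999), 661--683.

\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

\bibitem{V} C. Voisin, \emph{A counterexample to the Hodge conjecture extended to K\"ahler varieties}, Int. Math. Res. Not. 2002, no. 20, 1057--1075.

\bibitem{Z} S. Zucker, \emph{The Hodge conjecture for cubic fourfolds}, Compositio Math. 34 (1977), 199--209.

\end{thebibliography}

\end{document}
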